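\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Remark}[Prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\env}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title[Hypersurfaces of constant type]{Betti numbers of hypersurfaces of constant type in spheres}
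\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed connected hypersurface in $S^n$ has type $(p,q)$, where $p+q=n-1$, if at each point it has $p$ positive and $q$ negative principal curvatures. Gromov asked whether the Betti numbers of such hypersurfaces are bounded in terms of $n$. We give a negative answer, with embedded examples, for $n=7$ and for all $n\ge 9$. Moreover, for every closed connected $q$-manifold $X$ and all large $p$, some $S^p$-bundle over $X$ embeds as a hypersurface of type $(p,q)$. Conversely, when $p>2q$ the mod $2$ Betti numbers of any embedded hypersurface of type $(p,q)$ have the vanishing and symmetry properties of such a bundle.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $W$ be a smooth hypersurface in the unit sphere $S^n\subset\R^{n+1}$, with unit normal $\nu$ and second fundamental form $h(v,v)=\ip{d\nu(v)}{v}$. We say that $W$ has {\em type $(p,q)$}, where $p+q=n-1$, if $h$ has $p$ positive and $q$ negative eigenvalues at every point. (Hypersurfaces are closed, connected and embedded unless we say otherwise.)

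Thus $W$ has constant type precisely when the projective duality map $\nu\colon W\to S^n$ is an immersion. The condition is invariant under the action of $GL(n+1,\R)$ on $S^n$. Hypersurfaces of type $(n-1,0)$ are convex, and the basic example of type $(p,q)$ is a round tube about a great $q$-sphere.

In [Gro1, \S$\frac12$] Gromov notes that orbits of isometry groups supply more complicated examples, and he raises the following problem: {\em are the Betti numbers of the hypersurfaces of constant type in $S^n$ bounded by a constant depending only on $n$?} For the orbits, and for all isoparametric hypersurfaces, the sum of the Betti numbers is at most $12$ [M\"un]. Our purpose is to show that in general there is no bound.

\begin{ThmA}
Let $X\subset\R^m$ be a closed connected submanifold of dimension $q\ge1$ with normal bundle $N$, and let $n+1\ge\frac12(m+1)(m+2)$. Then the unit sphere bundle of $N\oplus\R^{n-m}$ embeds in $S^n$ as a hypersurface of type $(n-1-q,q)$.
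\end{ThmA}

A second construction reaches the dimension $n=7$. It also applies in projective space, where hypersurfaces of constant type were studied by Arnold [Arn]. We write $V_2(\C^r)$ for the Stiefel manifold of orthonormal pairs in $\C^r$.

\begin{ThmB}
For every closed connected orientable surface $\Sigma$ and every $r\ge2$, the product $\Sigma\times V_2(\C^r)$ embeds in $S^{4r-1}$ as a hypersurface of type $(2r-1,2r-1)$ invariant under the antipodal map. Its image in $\RP^{4r-1}$ is diffeomorphic to $\Sigma\times\left(V_2(\C^r)/\pm1\right)$.
\end{ThmB}

\begin{Cor}\label{C:main}
The first Betti numbers of the hypersurfaces of constant type in $S^n$ are unbounded for $n=7$ and for each $n\ge9$. They are unbounded within each type $(p,q)$ with $q\ge2$ and $p\ge\frac12(q+1)(q+2)$. For each $n\ge20$, every finitely presented group is the fundamental group of a hypersurface of constant type in $S^n$.
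\end{Cor}

Our third result shows that the pattern of Betti numbers in Theorem A is forced when $p$ is large compared with $q$. Here and below $b_j$ denotes the $j$th Betti number with coefficients in $\F=\mathbb Z/2$.

\begin{ThmC}
If $W\subset S^n$ has type $(p,q)$ with $p>2q\ge2$ then
\[
\sum_j b_j(W)\,t^j=(1+t^p)P(t),
\]
where $P$ is a polynomial of degree $q$ with $P(0)=1$ and $t^qP(1/t)=P(t)$.
\end{ThmC}

In particular, for type $(p,1)$ with $p\ge3$ the sum of the Betti numbers is $4$. Hence for fixed $q$ and large $p$ the Betti numbers are bounded if and only if $q\le1$. For $n\le3$ only circles, spheres and tori occur. We do not settle Gromov's problem in the four remaining dimensions $n=4,5,6,8$.

Here is the plan. In \S\ref{S:env} we show that the type of an envelope of Lorentz cones is determined by one inequality, imposed both on the cones and on their duals. In \S\ref{S:A} we find a self-dual family of cones in the space of conformal vector fields and prove Theorem A. Theorem B and Corollary \ref{C:main} are proved in \S\ref{S:B}, and Theorem C in \S\ref{S:C}. In \S\ref{S:earlier} we compare our examples with earlier ones.

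\section{Envelopes of Lorentz cones and their duals}\label{S:env}

We will compute types by means of homogeneous defining functions.

\begin{Lem}\label{L:hom}
Let $F$ be smooth and positively homogeneous of degree two near $z\in S^n$, with $F(z)=0$ and $dF(z)\ne0$. Give the local hypersurface $\{F=0\}\cap S^n$ the normal $\nu=-\nabla F/|\nabla F|$. Then $h$ at $z$ is a negative multiple of the form induced by $\Hess F$ on $\ker dF(z)/\R z$.

In particular, if $\Hess F(z)$ has $q+1$ positive and $p+1$ negative eigenvalues, with $p+q=n-1$, then the hypersurface has type $(p,q)$ at $z$.
\end{Lem}

\begin{proof}
Euler's identity gives $dF(z)z=0$ and $\Hess F(z,\cdot)=dF(z)$. So $\nu$ is tangent to $S^n$, the tangent space of the hypersurface is a complement to $\R z$ in $\ker dF(z)$, and on this space $h=-\Hess F/|\nabla F|$. Also, $z$ is a null vector for $\Hess F$ with orthogonal complement $\ker dF(z)$. Passing to $\ker dF(z)/\R z$ therefore removes one positive and one negative eigenvalue.
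\end{proof}

Let $X$ be a closed $q$-manifold, and let $Q_x$, $x\in X$, be a smooth family of quadratic forms on $\R^{n+1}$, each with one positive and $n$ negative eigenvalues. We identify forms with symmetric matrices, so that $Q_x(z)=\ip{Q_xz}{z}$. The null cone of $Q_x^{-1}$ is the projective dual of the null cone of $Q_x$. The {\em envelope} of the family is
\[
\env=\{(x,z)\in X\times S^n : Q_x(z)=0 \text{ and } x \text{ is a critical point of } y\mapsto Q_y(z)\}.
\]
We will be concerned with the following condition:
\begin{equation}\label{E:star}
\text{for each $(x,z)\in\env$, the Hessian of $y\mapsto Q_y(z)$ at $x$ is negative definite.}\tag{$\star$}
\end{equation}

\begin{Prop}\label{P:env}
Suppose that both families $Q_x$ and $Q_x^{-1}$ satisfy \eqref{E:star}. Then $\env$ is a closed $(n-1)$-manifold, possibly disconnected, and $(x,z)\mapsto z$ immerses $\env$ in $S^n$ with type $(n-1-q,q)$.
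\end{Prop}

\begin{proof}
Put $\Phi(x,z)=\frac12Q_x(z)$. We work near a point of $\env$, using local coordinates on $X$ and letting $z$ vary in $\R^{n+1}$. At this point set
\[
A=-\Phi_{xx},\qquad L=\Phi_{xz}.
\]
Then $A$ is positive definite, and $L$ is the $q\times(n+1)$ matrix with rows $(Q_iz)^t$, where subscripts on $Q$ denote derivatives in $x$.

By the implicit function theorem the equation $\Phi_x=0$ defines a smooth function $x(z)$, homogeneous of degree zero. The function $F(z)=\Phi(x(z),z)$ is homogeneous of degree two, and $\nabla F=Q_{x(z)}z\ne0$. Locally $\env$ is the graph of $x(z)$ over $\{F=0\}\cap S^n$. This proves everything except the assertion about the type.

We have $\Hess F=Q+L^tA^{-1}L$. Taking Schur complements of each diagonal block in turn, we obtain congruences
\begin{equation}\label{E:schur}
(\Hess F)\oplus(-A)\ \sim\
\begin{pmatrix} Q& L^t\\ L&-A\end{pmatrix}
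\ \sim\ Q\oplus\left(-A-LQ^{-1}L^t\right).
\end{equation}

Now put $\Psi(x,\xi)=\frac12Q_x^{-1}(\xi)$. Differentiating the inverse matrix and then setting $\xi=Qz$, we find that $\Psi=\Phi=0$, that $\Psi_x=-\Phi_x=0$, and that
\[
\Psi_{x_ix_j}=-\tfrac12\ip{Q_{ij}z}{z}+\ip{Q^{-1}Q_iz}{Q_jz}=\left(A+LQ^{-1}L^t\right)_{ij}.
\]
Condition \eqref{E:star} for the dual family thus says that the last summand in \eqref{E:schur} is positive definite. Counting eigenvalues in \eqref{E:schur}, we see that $\Hess F$ has $q+1$ positive and $n-q$ negative ones. Lemma \ref{L:hom} completes the proof.
\end{proof}

\section{The Betti number problem for $n\ge9$}\label{S:A}

Throughout this section $X\subset\R^m$ and $n$ are as in Theorem A. We write points of $\R^{n+1}$ as
\[
z=(\zeta,a,M,u,e),
\]
where $\zeta,u\in\R^m$, $a\in\R$, $M$ is a skew-symmetric $m\times m$ matrix, and $e$ collects the remaining $n+1-\frac12(m+1)(m+2)$ coordinates. We use the norm $|M|^2=\sum_{i<j}M_{ij}^2$, which satisfies $|Mv|\le|M||v|$. The first four entries of $z$ are the coefficients of the conformal vector field
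\[
\zeta(x)=\zeta+ax+Mx+\ip{u}{x}x-\tfrac12|x|^2u
\]
on $\R^m$. The translated field $\zeta(x+\cdot\,)$ has the same form, with coefficients $\zeta(x)$,
\[
a(x)=a+\ip{u}{x},\qquad M(x)=M+xu^t-ux^t,
\]
and $u$. Hence
\[
\tau_xz=\left(\zeta(x),a(x),M(x),u,e\right)
\]
defines a linear action of $\R^m$ on $\R^{n+1}$. We introduce the quadratic forms
\begin{align*}
Q(z)&=a^2-|M|^2-|\zeta|^2-|u|^2-|e|^2,\\
B(z)&=a^2-|M|^2-2\ip{\zeta}{u}-|e|^2,\\
Q_x(z)&=Q(\tau_xz),
\end{align*}
and we set $\eta(x)=\zeta(x)-u$ and $\eta=\eta(0)$.

\begin{Lem}\label{L:identities}
For all $x\in\R^m$ we have
\begin{subequations}
\begin{align}
Q_x(z)&=B(z)-|\eta(x)|^2,\label{E:Qx}\\
Q_x^{-1}&=BQ_xB.\label{E:selfdual}
\end{align}
\end{subequations}
\end{Lem}

\begin{proof}
The derivative of $B(\tau_{tv}z)$ at $t=0$ is
\[
2a\ip{u}{v}-2\ip{v}{Mu}-2\ip{av+Mv}{u}=0.
\]
So $B$ is invariant under the action. Since $Q(z)=B(z)-|\zeta-u|^2$, this gives \eqref{E:Qx}.

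The matrices $B$ and $Q$ commute, and $B^2=Q^2=I$. The invariance of $B$ means that $\tau_x^{-1}=B\tau_x^tB$. Therefore
\[
Q_x^{-1}=\tau_x^{-1}Q\left(\tau_x^{-1}\right)^t=B\tau_x^t(BQB)\tau_xB=BQ_xB.\qedhere
\]
\end{proof}

The next estimate will give both \eqref{E:star} and the absence of self-intersections.

\begin{Lem}\label{L:estimate}
Suppose that $Q(z)=0$ and $a=1$, and put $\gamma=\eta-M\eta$. Then $|\eta|\le\sqrt2$ and $|\gamma|\le\sqrt2$. For each unit vector $v\in\R^m$ we have
\begin{equation}\label{E:expand}
-Q_{tv}(z)=2t\ip{\gamma}{v}+t^2R(t,v),
\end{equation}
where $R$ is a polynomial in $t$ satisfying
\begin{equation}\label{E:R}
R(t,v)\ge\left(\frac{1+a(tv)}2\right)^2-\frac45-|\ip{\gamma}{v}|.
\end{equation}
\end{Lem}

\begin{proof}
Let $\mu=|M|$. From $|\zeta|^2+|u|^2\le1-\mu^2$ we get $|\eta|^2\le2(1-\mu^2)$, and so
\[
|\gamma|^2=|\eta|^2+|M\eta|^2\le2(1-\mu^2)(1+\mu^2)\le2.
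\]

With $u'=2\ip{u}{v}v-u$ we have
\begin{equation}\label{E:eta}
\eta(tv)=\eta+t\left(v+Mv+\tfrac t2u'\right),\qquad
\ip{v+Mv+\tfrac t2u'}{v}=\frac{1+a(tv)}2.
\end{equation}
By \eqref{E:Qx}, $-Q_{tv}(z)=|\eta(tv)|^2-|\eta|^2$. Thus \eqref{E:expand} holds with
\[
R(t,v)=\left|v+Mv+\tfrac t2u'\right|^2+\ip{\eta}{u'}.
\]
The first term is at least $\frac14(1+a(tv))^2$ by \eqref{E:eta}.

For the second term, let the subscripts $1$ and $\perp$ denote components along and perpendicular to $v$. Then $\ip{\eta}{u'}=\eta_1u_1-\ip{\eta_\perp}{u_\perp}$, and
\[
-\ip{\eta_\perp}{u_\perp}=|u_\perp|^2-\ip{\zeta_\perp}{u_\perp}\ge-\tfrac14|\zeta_\perp|^2\ge-\tfrac14.
\]
Since $\eta_1=\ip{\gamma}{v}-\ip{\eta}{Mv}$, we also have
\[
|\eta_1u_1|\le|\ip{\gamma}{v}|+\mu|\eta||u|\le|\ip{\gamma}{v}|+\sqrt2\,\mu(1-\mu^2).
\]
The maximum of $\sqrt2\,\mu(1-\mu^2)$ on $[0,1]$ is $\sqrt{8/27}<\frac{11}{20}$, and \eqref{E:R} follows.
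\end{proof}

Because $X$ is compact and embedded, the ratio $\dist(y-x,T_xX)/|y-x|^2$ is bounded for distinct $x,y\in X$. Dilating $X$ by a factor $\lambda$ divides this ratio by $\lambda$. We may therefore assume from now on that
\begin{equation}\label{E:flat}
\dist(y-x,T_xX)\le\varepsilon|y-x|^2\quad\text{for all }x,y\in X,\qquad \varepsilon=\tfrac1{100}.
\end{equation}
In particular, unit speed geodesics $c$ of $X$ satisfy $|c''|\le2\varepsilon$.

Let $\env$ be the envelope of the family $Q_x$, $x\in X$. On $\env$ the quantity $a(x)$ does not vanish, since $\tau_xz$ is a non-zero null vector for $Q$. So
\[
\env^+=\{(x,z)\in\env: a(x)>0\}
\]
is open and closed in $\env$. When studying a point $(x,z)\in\env$ we may replace $X$ by $X-x$ and $z$ by $\tau_xz/a(x)$. This puts us in the situation of Lemma \ref{L:estimate} with $x=0$. By \eqref{E:expand}, the critical point condition then reads
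\begin{equation}\label{E:crit}
\gamma\perp T_0X.
\end{equation}

\begin{Prop}\label{P:star}
Both families $Q_x$ and $Q_x^{-1}$, $x\in X$, satisfy \eqref{E:star}.
\end{Prop}

\begin{proof}
By \eqref{E:selfdual} the two families differ by a fixed linear change of variable, so it is enough to treat the first. Normalize a point of $\env$ as above, and let $c$ be a unit speed geodesic of $X$ with $c(0)=0$ and $c'(0)=v$. Lemma \ref{L:estimate} and \eqref{E:crit} give
\[
-\frac12\frac{d^2}{dt^2}\bigg|_{t=0}Q_{c(t)}(z)=R(0,v)+\ip{\gamma}{c''(0)}\ge\frac15-2\sqrt2\,\varepsilon>0.\qedhere
\]
\end{proof}

\begin{Prop}\label{P:inj}
The map $(x,z)\mapsto z$ is injective on $\env^+$.
\end{Prop}

\begin{proof}
Suppose that $(x,z)$ and $(y,z)$ lie in $\env^+$ with $x\ne y$, labelled so that $a(x)\le a(y)$. After normalizing at $x$ we have $x=0$ and $a(y)\ge a=1$. Write $y=tv$ with $t>0$ and $|v|=1$.

Lemma \ref{L:estimate}, applied to $\tau_yz/a(y)$, gives $|\eta(y)|\le\sqrt2\,a(y)$. So by \eqref{E:eta},
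\[
t\,\frac{1+a(y)}2=\ip{\eta(y)-\eta}{v}\le\sqrt2\,(1+a(y)),
\]
that is, $t\le2\sqrt2$. From \eqref{E:flat} and \eqref{E:crit} we now get
\[
|\ip{\gamma}{v}|\le\sqrt2\,\varepsilon t\le4\varepsilon.
\]
Substituting in \eqref{E:expand} and \eqref{E:R}, and using $a(y)\ge1$, we arrive at the contradiction
\[
0=-Q_y(z)\ge t^2\left(\tfrac15-2\sqrt2\,\varepsilon-4\varepsilon\right)>0.\qedhere
\]
\end{proof}

\begin{Prop}\label{P:bundle}
$\env^+$ is diffeomorphic to the unit sphere bundle of $N\oplus\R^{n-m}$.
\end{Prop}

\begin{proof}
For $(x,z)\in\env^+$ write $\tau_xz/a(x)=(\zeta,1,M,u,e)$, and put $s=\zeta+u$ and $\eta=\zeta-u$. In the variables $(x,\eta,s,M,e)$ the manifold $\env^+$ is given by
\[
\tfrac12|\eta|^2+\tfrac12|s|^2+|M|^2+|e|^2=1,\qquad (I-M)\eta\in N_x.
\]
The matrix $I-M$ is invertible because $M$ is skew. Let $\iota_{x,M}\colon N_x\to(I-M)^{-1}N_x$ be the isometric factor in the polar decomposition of $(I-M)^{-1}|_{N_x}$. It depends smoothly on $(x,M)$. The required diffeomorphism sends our point to
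\[
\left(\tfrac1{\sqrt2}\,\iota_{x,M}^{-1}\eta,\ \tfrac1{\sqrt2}\,s,\ M,\ e\right)\in N_x\oplus\R^{n-m}.\qedhere
\]
\end{proof}

The fibers of this bundle are spheres of dimension $n-1-q\ge1$, so $\env^+$ is connected. Propositions \ref{P:env}, \ref{P:star}, \ref{P:inj} and \ref{P:bundle} together give our first theorem.

\begin{ThmA}
Let $X\subset\R^m$ be a closed connected submanifold of dimension $q\ge1$ with normal bundle $N$, and let $n+1\ge\frac12(m+1)(m+2)$. Then the unit sphere bundle of $N\oplus\R^{n-m}$ embeds in $S^n$ as a hypersurface of type $(n-1-q,q)$.
\end{ThmA}

\begin{Remark}\label{R:product}
If $m=q+1$ then $N$ is trivial, and we obtain $X\times S^p$ with type $(p,q)$ for every $p\ge\frac12(q+1)(q+2)$. For a general $X$ we may take $m=2q$ by Whitney's theorem, so every closed connected $q$-manifold occurs as a base once $n\ge2q^2+3q$. $\lozenge$
\end{Remark}

\section{The Betti number problem for $n=4r-1$}\label{S:B}

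Fix $r\ge2$ and identify $\R^{4r}$ with the space of complex $2\times r$ matrices $Z$, with $|Z|^2=\tr ZZ^*$. The positive definite Hermitian $2\times2$ matrices of trace one form an open three-dimensional ball. Let $\Sigma$ be any closed connected surface embedded in this ball, and set
\[
W_\Sigma=\{Z: ZZ^*\in\Sigma\}\subset S^{4r-1}.
\]
The map
\begin{equation}\label{E:polar}
Z\mapsto\left(ZZ^*,\,(ZZ^*)^{-1/2}Z\right)
\end{equation}
is a diffeomorphism from the set of rank two matrices in $S^{4r-1}$ to the product of the ball with $V_2(\C^r)$. So $W_\Sigma$ is a hypersurface diffeomorphic to $\Sigma\times V_2(\C^r)$.

\begin{Prop}\label{P:gram}
$W_\Sigma$ has type $(2r-1,2r-1)$, whatever the shape of $\Sigma$.
\end{Prop}

\begin{proof}
Let $f$ be a local defining function, homogeneous of degree one, for the cone over $\Sigma$ in the space of Hermitian matrices. We apply Lemma \ref{L:hom} to $F(Z)=f(ZZ^*)$.

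The signature to be computed is unaffected by linear changes of variable, and the changes $Z\mapsto CZK$ with $C\in GL(2,\C)$ and $K\in U(r)$ preserve the form of $F$. So we may assume that the point in question is $Z=(I\ \ 0)$. Write $df(I)=\tr(\Lambda\,\cdot\,)$ with $\Lambda\ne0$ Hermitian. Euler's identity gives $\tr\Lambda=0$. After a further unitary change and a rescaling of $f$ we have $\Lambda=\diag(1,-1)$.

Write a general increment as $Y=(Y_0\ \ Y_1)$, where $Y_1$ has rows $y_1,y_2\in\C^{r-2}$ and
\[
Y_0=\begin{pmatrix}\alpha_1+i\beta_1&\sigma+\omega\\ \overline\sigma-\overline\omega&\alpha_2+i\beta_2\end{pmatrix},
\qquad\alpha_j,\beta_j\in\R,\quad\sigma,\omega\in\C.
\]
Then
\[
(Z+Y)(Z+Y)^*=I+2\begin{pmatrix}\alpha_1&\sigma\\ \overline\sigma&\alpha_2\end{pmatrix}+YY^*.
\]
Hence $\ker dF(Z)$ is given by $\alpha_1=\alpha_2$, and $\ker dF(Z)/\R Z$ is represented by the subspace $\alpha_1=\alpha_2=0$. On this subspace the quadratic part of $F(Z+Y)$ equals
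\[
\left(\beta_1^2-\beta_2^2\right)+\left(|y_1|^2-|y_2|^2\right)+\left(4\Re(\sigma\overline\omega)+\kappa(\sigma)\right).
\]
Here $\kappa$, the contribution of the second derivatives of $f$, is a real quadratic form in $\sigma$ alone. It can be absorbed by adding to $\omega$ a real-linear function of $\sigma$. The three summands therefore have signatures $(1,1)$, $(2r-4,2r-4)$ and $(2,2)$.
\end{proof}

Under \eqref{E:polar} the antipodal map acts only on the second factor. Since every closed orientable surface embeds in a three-dimensional ball, our second theorem follows.

\begin{ThmB}
For every closed connected orientable surface $\Sigma$ and every $r\ge2$, the product $\Sigma\times V_2(\C^r)$ embeds in $S^{4r-1}$ as a hypersurface of type $(2r-1,2r-1)$ invariant under the antipodal map. Its image in $\RP^{4r-1}$ is diffeomorphic to $\Sigma\times\left(V_2(\C^r)/\pm1\right)$.
\end{ThmB}

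\begin{proof}[Proof of Corollary \ref{C:main}]
For $n=7$, take $r=2$ and $\Sigma$ of large genus in Theorem B.

For $q\ge2$, the connected sum of $g$ copies of $S^1\times S^{q-1}$ embeds in $\R^{q+1}$, and its first Betti number over any field is at least $g$. Remark \ref{R:product} then gives the second assertion. The case $q=2$, $p\ge6$ covers all $n\ge9$.

Finally, any finite two-dimensional simplicial complex embeds in $\R^5$, and the boundary $X$ of a smooth regular neighborhood has the same fundamental group as the complex. Theorem A with $m=5$ embeds $X\times S^{n-5}$ for every $n\ge20$.
\end{proof}

\section{Restrictions for $p>2q$}\label{S:C}

In this section $W\subset S^n$ has type $(p,q)$ with $p>2q\ge2$; note that then $p\ge q+2$. Let $U$ and $V$ be the two closed domains bounded by $W$, with $\nu$ pointing from $V$ into $U$. Cohomology has coefficients in $\F$.

We begin with a variant of the connectedness arguments in [Fra], [Law] and [FMR].

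\begin{Lem}\label{L:conn}
$U$ is $(p-q-1)$-connected, and $\pi_1(W)\to\pi_1(V)$ is onto.
\end{Lem}

\begin{proof}
We apply Morse theory on the manifold with corners $U\times U$ (see [GM]) to the superlevel sets of $\varphi(x,y)=\ip{x}{y}$. Their homotopy type can change only at points where no direction tangent to or pointing into $U\times U$ increases $\varphi$ to first order. At a non-degenerate point of this kind one attaches a cell, whose dimension is the number of positive eigenvalues of the Hessian along the stratum.

Off the diagonal there are two possibilities for such a point. If $y=-x$, the Hessian in $x$ alone is positive definite, which gives at least $n-1$ positive eigenvalues. Otherwise $x,y\in W$ and
\[
y=x\cos\rho-\nu(x)\sin\rho,\qquad x=y\cos\rho-\nu(y)\sin\rho,\qquad0<\rho<\pi.
\]
In this case $T_xW=T_yW$, and the Hessian of $\varphi|_{W\times W}$ on the vector $(v,v)$ is
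\[
2(1-\cos\rho)|v|^2+\left(h_x(v,v)+h_y(v,v)\right)\sin\rho.
\]
The positive eigenspaces of $h_x$ and $h_y$ meet in dimension at least $2p-(p+q)=p-q$. So in both cases there are at least $p-q$ positive eigenvalues, and by compactness this persists when $\varphi$ is perturbed slightly to a Morse function.

Thus for small $\delta>0$ the space $U\times U$ is obtained, up to homotopy, from the set of pairs with $\varphi\ge1-\delta$ by attaching cells of dimension at least $p-q$. Given $f\colon S^i\to U$ with $i<p-q$, we can therefore deform $(f,\mathrm{const})$ to a pair $(f_1,f_2)$ of uniformly close maps. These are homotopic to each other in $U$, so $f$ is null-homotopic.

Now suppose that $\pi_1(W)\to\pi_1(V)$ is not onto. The covering of $V$ corresponding to the image has a boundary component that is a copy of $W$, and it has further boundary components. A shortest path from that copy to the rest of the boundary is a geodesic, of length $\ell>0$ say, perpendicular to the boundary at its ends $x$ and $y$. By the same dimension count there is a parallel unit normal field $v$ along it with $h_x(v,v)>0$ and $h_y(v,v)>0$. The second variation of length in the direction $v$ is $-\ell-h_x(v,v)-h_y(v,v)<0$, a contradiction.
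\end{proof}

Next we cut the dual hypersurface $\nu(W)$ by hemispheres. For $z\in S^n$ put
\[
f_z(y)=\ip{\nu(y)}{z},\qquad W_z=\{y\in W:f_z(y)\ge0\}.
\]
Let $\pi$ be the projection to $S^n$ of the compact set $\{(z,y):y\in W_z\}$, and let $\sH^j=R^j\pi_*\F$. The stalk of $\sH^j$ at $z$ is $H^j(W_z)$. (This is a real counterpart of the topological Radon transform of [Bry].) For a closed or open set $D\subset S^n$, we write $\F_D$ for the constant sheaf on $D$ extended by zero.

\begin{Lem}\label{L:sheaf}
The sheaf $\sH^j$ is constant unless $j\in\{q-1,q,p-1,p\}$. For each of the pairs $(c,D)=(q,U)$ and $(c,D)=(p,-V)$, there is a constant sheaf $\sK$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $\sH^{c-1}$ is constant, and there is an exact sequence $0\to\F_D\to\sH^c\to\sK\to0$;
\item[(ii)] $\sH^c$ is constant, and there is an exact sequence $0\to\sK\to\sH^{c-1}\to\F_{S^n\setminus D}\to0$.
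\end{enumerate}
\end{Lem}

\begin{proof}
Since $d\nu$ is an automorphism of $T_yW$, a zero $y$ of $f_z$ is critical exactly when $z=\pm y$. The Hessian there is $\mp h$. It has $q$ positive eigenvalues when $z=y$, and $p$ when $z=-y$.

Fix $z_0\in S^n$. As $z$ moves away from $z_0$, such a critical point $y$ persists, and its critical value has differential $\ip{\nu(y)}{dz}$. If $y=z_0$, this value vanishes for $z\in W$ and is negative exactly for $z\notin U$. If $y=-z_0$, it vanishes for $z\in-W$ and is negative exactly for $z\notin-V$.

Choose $\delta>0$ and a small ball $O$ about $z_0$ so that, for $z\in O$, the function $f_z$ has no other critical points with values in $[-\delta,\delta]$. The sets $Y_z=\{f_z\ge-\delta\}$ form a trivial bundle over $O$, so their cohomology groups form constant sheaves $\sK^j$ on $O$. By Morse theory, $Y_z$ is obtained from $W_z$, up to homotopy, by attaching one $c$-cell for each of our pairs $(c,D)$ with $z_0\in\partial D$ and $z\notin D$.

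Since $p\ge q+2$, the two cells affect disjoint pairs of degrees. Hence the restriction map $\sK^j\to\sH^j|_O$ is an isomorphism unless $z_0\in\partial D$ and $j\in\{c-1,c\}$. Locally constant sheaves on $S^n$ are constant, so this proves the first assertion. For $z_0\in\partial D$ we get the exact sequence
\[
0\to\sK^{c-1}\to\sH^{c-1}|_O\to\F_{O\setminus D}\to\sK^c\to\sH^c|_O\to0.
\]
As $O\setminus D$ is connected, the map $\F_{O\setminus D}\to\sK^c$ is either injective or zero, according as the rank of $\sH^c$ jumps across $\partial D$ or not. The same alternative holds all along the connected hypersurface $\partial D$.

By Lemma \ref{L:conn}, $\pi_1(\partial D)$ surjects onto the fundamental groups of both sides of $\partial D$. So a subsystem of a local system on either side, given near $\partial D$, extends over that whole side.

In the injective case $\sH^{c-1}$ is constant, and the germs of $\sH^c$ supported in $D$ form a rank one subsystem of $\sH^c|_D$ along $\partial D$. Its extension over $D$ is trivial, because $\F=\mathbb Z/2$. This gives a subsheaf $\F_D\subset\sH^c$ with locally constant quotient, and (i) holds. In the other case $\sH^c$ is constant, and the sheaves $\sK^{c-1}$ define a corank one subsystem of $\sH^{c-1}|_{S^n\setminus D}$ near $\partial D$. Its extension, together with $\sH^{c-1}|_D$, is a locally constant subsheaf $\sK$, and (ii) holds.
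\end{proof}

\begin{ThmC}
If $W\subset S^n$ has type $(p,q)$ with $p>2q\ge2$ then
\[
\sum_j b_j(W)\,t^j=(1+t^p)P(t),
\]
where $P$ is a polynomial of degree $q$ with $P(0)=1$ and $t^qP(1/t)=P(t)$.
\end{ThmC}

\begin{proof}
The domain of $\pi$ is a bundle of closed hemispheres over $W$. So the Leray spectral sequence of $\pi$ reads
\[
E_2^{i,j}=H^i(S^n;\sH^j)\ \Longrightarrow\ H^{i+j}(W).
\]
The rows $j\ge n-1$ vanish, since these $\sH^j$ are constant and $W_z\ne W$ for $z=-\nu(y)$.

Call a term {\em inner} if $0<i<n$. By Lemma \ref{L:sheaf}, non-zero inner terms occur only in the rows $c-1$ and $c$ belonging to one of the pairs $(c,D)$. Such a term of total degree $c+l$ is a subquotient of $\widetilde H^l(D)$. Moreover, in case (ii) the term $E_2^{n,c-1}$ is non-zero, since it surjects onto $H^n(S^n,D)=\F$.

Nothing of total degree at least $n$ survives. In particular, $E_2^{n,j}$ must be killed by differentials starting from inner terms of total degree $p+q+j$ in higher rows.

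Let $d$ be the largest degree with $H^d(V)\ne0$. Lemma \ref{L:conn} and Alexander duality give $d\le2q$. The non-zero inner terms in rows $p-1$ and $p$ have total degree at most $p+d$. Therefore
\begin{equation}\label{E:vanish}
E_2^{n,j}=0\qquad\text{whenever } j\ge q \text{ and } q+j>d.
\end{equation}

This applies to all $j>q$. It excludes case (ii) for $c=p$, and then it shows that the constant sheaves $\sH^j$ with $q<j<p$ are zero. For these $j$ we also have $\widetilde H^{j-q}(U)=0$ by Lemma \ref{L:conn}. So all terms of total degree $j$ vanish, and
\begin{equation}\label{E:gap}
H^j(W)=0\qquad(q<j<p).
\end{equation}
By Mayer--Vietoris, $H^j(W)=H^j(U)\oplus H^j(V)$ for $0<j<n-1$. Since $d\le2q<p$, \eqref{E:gap} forces $d\le q$. Alexander duality now gives $\widetilde H^j(U)=0$, and hence $b_j(W)=b_j(V)$, for $j<p$. Also, \eqref{E:vanish} now gives $E_2^{n,q}=0$.

Suppose that case (ii) holds for $c=q$. Then $\sH^q=0$ and all terms of total degree $q$ vanish, so $d<q$. The non-zero term $E_2^{n,q-1}$ could then be killed only from row $p$, in total degree $p+2q-1>p+d$. This is impossible. So case (i) holds, and its quotient $\sK$ is zero because $E_2^{n,q}$ surjects onto $H^n(S^n;\sK)$.

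We have shown that $\sH^q=\F_U$ and that $\sH^j$ is constant for $j<q$. It follows that $b_q(W)=1$ and that $\dim E_2^{n,j}=b_j(W)$ for $j<q$.

Now let $2\le j\le q-1$. The terms $E_2^{p+j,q}=H^{p+j}(U)$ and $E_2^{n,j}$ have total degree greater than $n$, whereas the non-zero inner terms of row $p$ have total degree at most $n-1$. So the only differential that can affect either term is the one from the first to the second, and it must be an isomorphism. Thus
\[
b_j(W)=b_{p+j}(U)=b_{q-j}(V)=b_{q-j}(W).
\]
The equality $b_j(W)=b_{q-j}(W)$ holds for $j=0,q$ because $b_q(W)=1$. For $j=1$ it is trivial if $q=2$, and it coincides with the case $j=q-1$ if $q\ge3$. Finally, Poincar\'e duality gives $b_{p+j}(W)=b_{q-j}(W)=b_j(W)$ for $0\le j\le q$. Together with \eqref{E:gap}, this proves the theorem with $P(t)=\sum_{j\le q}b_j(W)t^j$.
\end{proof}

\begin{Remark}
The hypothesis $p>2q$ cannot be relaxed to $p\ge2q$. For $q=1,2,4,8$, Cartan's isoparametric families [Car] contain hypersurfaces of type $(2q,q)$, and these have $b_q=2$. $\lozenge$
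\end{Remark}

\section{Isoparametric hypersurfaces, tubes and Hopf tori}\label{S:earlier}

We close with the earlier work nearest to ours. An isoparametric hypersurface has constant principal curvatures, so it has constant type unless one of them is zero. M\"unzner [M\"un] proved that the number $g$ of distinct principal curvatures is $1$, $2$, $3$, $4$ or $6$, and that the mod $2$ Betti numbers add up to $2g$. This covers the orbits mentioned by Gromov and the inhomogeneous examples of Ferus, Karcher and M\"unzner [FKM].

If $X^q$ is immersed in $S^n$ with normal curvatures less than $1$, the tube of radius $\pi/4$ about $X$ is an immersed hypersurface of type $(n-1-q,q)$. This is the case of Proposition \ref{P:env} in which all the cones are round. Immersions with small normal curvature have been studied by Gromov [Gro2], Petrunin [Pet], and Chodosh and Li [CL], and the curvature bound restricts the topology of $X$. For instance, an immersed $q$-torus in a Euclidean unit ball has some normal curvature at least $\sqrt{3q/(q+2)}$ [Pet], which rules out such tubes about tori of dimension $q\ge4$. The cones of \S\ref{S:A} are far from round, and Theorem A places no restriction on $X$.

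The construction of \S\ref{S:B} is a higher-dimensional relative of the Hopf tori in $S^3$ [Pin]: the preimage of any closed curve under the Hopf map is flat, and hence has type $(1,1)$. The map $Z\mapsto ZZ^*$ is the quotient map of one of the Clifford foliations of Radeschi [Rad], and the preimages of concentric spheres form an isoparametric family from [FKM]. What Proposition \ref{P:gram} adds is that the type does not depend on the surface.

Arnold [Arn] conjectured that a hypersurface of type $(p,q)$ in $\RP^n$, like a quadric, separates two projective subspaces of dimensions $p$ and $q$. Khovanskii and Novikov proved versions of this for convex-concave bodies in $\RP^3$ [KN1] and for hypersurfaces asymptotic to a quadratic cone [KN2]. Theorem B does not address the existence of such subspaces. It does show that for each odd $p\ge3$ the hypersurfaces of type $(p,p)$ in $\RP^{2p+1}$ have infinitely many homotopy types, so that the space of these hypersurfaces has infinitely many components.

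\end{document}
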